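\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rvc}{\operatorname{rvc}}
\newcommand{\trc}{\operatorname{trc}}

\title[On the maximum rainbow vertex-connection number]{On the maximum rainbow vertex-connection number of graphs with given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krivelevich and Yuster [\emph{J. Graph Theory} {\bf 63} (2010), 185--191] proved that a connected graph of order $n$ and minimum degree $\delta$ has rainbow vertex-connection number less than $\frac{11n}{\delta}$. Li and Shi lowered the coefficient to $4$, while the known examples require $3$. We close this gap by proving the upper bound $\frac{3n}{\delta+1}$ for every $n$ and every $\delta\ge 2$. For the total rainbow connection number we prove the upper bound $\frac{6n}{\delta+1}+2$, where the previous coefficient was $7$. Both bounds are best possible up to an absolute additive constant. We also find the optimal coefficient for the rainbow vertex-connection number under a degree sum condition, and for both parameters in triangle-free graphs.
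\end{abstract}
\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. We start from a classical bound on the diameter (see \cite{EPPT}):

\begin{theorem}\label{th:diam}
A connected graph $G$ of order $n$ and minimum degree $\delta\ge 2$ satisfies $\diam(G)\le\frac{3n}{\delta+1}-1$.
\end{theorem}

Rainbow connection asks for more than short paths. The \emph{rainbow connection number} $\rc(G)$ is the least number of colors in an edge coloring, in which any two vertices are joined by a path whose edges have distinct colors. Krivelevich and Yuster \cite{KY} introduced the \emph{rainbow vertex-connection number} $\rvc(G)$, for which the vertices are colored, and the \emph{internal} vertices of the path must have distinct colors. For the \emph{total rainbow connection number} $\trc(G)$ (see \cite{LMS}), both vertices and edges are colored, and no color may repeat among the edges and internal vertices of the path. The definitions give
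\begin{equation}\label{eq:trivial}
\rc(G)\ge\diam(G),\qquad \rvc(G)\ge\diam(G)-1,\qquad \trc(G)\ge 2\diam(G)-1.
\end{equation}

Krivelevich and Yuster \cite{KY} showed that the order of magnitude in Theorem~\ref{th:diam} survives: $\rc(G)<\frac{20n}{\delta}$ and $\rvc(G)<\frac{11n}{\delta}$. As Theorem~\ref{th:diam} is tight up to an additive constant, neither coefficient can go below $3$. For edge colorings, Chandran, Das, Rajendraprasad and Varma \cite{CDRV} reached this limit by proving $\rc(G)\le\frac{3n}{\delta+1}+3$. For vertex colorings, the best bounds that we know of are due to Li and Shi:

\begin{theorem}[\cite{LS}]\label{th:LS}
Let $G$ be a connected graph of order $n$ and minimum degree $\delta$.
\begin{enumerate}[label={\upshape (\roman*)}]
\item If $3\le\delta\le5$, or if $\delta\ge\sqrt{n-1}-1$, then $\rvc(G)\le\frac{3n}{\delta+1}+O(1)$.
\item If $6\le\delta\le\sqrt{n-1}-2$, then $\rvc(G)\le\frac{4n}{\delta+1}+O(1)$.
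\end{enumerate}
\end{theorem}

For $\delta\le5$ it is enough to give distinct colors to the vertices of a smallest connected dominating set. This cannot work for large $\delta$, as the domination number can be $(1+o(1))\frac{n\ln\delta}{\delta}$ \cite{Alon}. For total colorings, Jiang, Li and Zhang \cite{JLZ} proved $\trc(G)\le\frac{7n}{\delta+1}+O(1)$ for $\delta\ge6$, and obtained the coefficient $6$ when $\delta$ is at least about $\sqrt n$. Hence the following question has remained open; in particular, it has been open for every fixed $\delta\ge6$.

\begin{problem}\label{prob:main}
Does every connected graph $G$ of order $n$ and minimum degree $\delta$ satisfy
\[ \rvc(G)\le\frac{3n}{\delta+1}+O(1)\qquad\text{and}\qquad \trc(G)\le\frac{6n}{\delta+1}+O(1)\,? \]
\end{problem}

Our main result is an affirmative answer, with no restriction on the relative size of $n$ and $\delta$:

\begin{theorem}\label{th:main}
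If $G$ is a connected graph of order $n$ and minimum degree at least $\delta\ge2$, then
\[ \rvc(G)\le\frac{3n}{\delta+1}\qquad\text{and}\qquad \trc(G)\le\frac{6n}{\delta+1}+2. \]
\end{theorem}

In Section~\ref{sec:layers} we recall the constructions which show that, for every $\delta\ge2$ and $n\ge2\delta+4$, these bounds exceed the true maxima by at most $6$ and $11$, respectively. We do not determine the best additive constants.

Like the proofs in \cite{KY,LS}, our proof gives private colors to a connected set $D$ that has every vertex within distance two. The difficulty is to color the neighbors of $D$ with a few more colors, so that each vertex at distance two sees two different colors. In \cite{KY,LS} this is done with the Local Lemma. Section~\ref{sec:tapered} shows that if $D$ maximizes a suitable linear objective, then every vertex at distance two has more than $\frac{\delta+1}{3}$ neighbors at distance one, while every vertex at distance one has fewer than $\frac{\delta+1}{3}$ neighbors at distance two. The two thresholds coincide, and therefore in Section~\ref{sec:color} we can obtain the coloring from Hall's theorem.

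The same argument handles degree sums. If $G$ has $k$ independent vertices, let $\sigma_k$ be the least degree sum of $k$ independent vertices, so that $\sigma_1$ is the minimum degree. Dong and Li \cite{DL} proved $\rvc(G)\le\frac{c_kn}{\sigma_k+k}+5k$, where $c_k$ is $2k^2+4k$ or $2k^2+\frac{38}{9}k$, depending on $\sigma_k$. We replace this quadratic coefficient by the optimal one:

\begin{theorem}\label{th:sigma}
If a connected graph $G$ of order $n$ has $k$ independent vertices, then
\[ \rvc(G)\le\frac{3kn}{\sigma_k+k}+4(k-1). \]
\end{theorem}

Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} showed that the bound of Theorem~\ref{th:diam} drops to $\frac{2n}{\delta}+O(1)$ for triangle-free graphs. Section~\ref{sec:trianglefree} proves that the rainbow parameters drop with it, again with optimal coefficients:

\begin{theorem}\label{th:trianglefree}
If $G$ is a connected triangle-free graph of order $n$ and minimum degree at least $\delta\ge2$, then
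\[ \rvc(G)\le\frac{2n}{\delta}+2\qquad\text{and}\qquad\trc(G)\le\frac{4n}{\delta}+6. \]
\end{theorem}

\section{Layers and the Constructions for Problem~\ref{prob:main}}
\label{sec:layers}

Let $G$ be a connected graph. We write $d(v)$ for the degree and $N(v)$ for the neighborhood of a vertex $v$. For $X\subseteq V(G)$, the set $N[X]$ consists of the vertices of $X$ and their neighbors. A set $D\subseteq V(G)$ is \emph{connected} if it is nonempty and induces a connected subgraph.

Once a connected set $D$ is fixed, the \emph{layer} $L_i$ consists of the vertices whose distance from $D$ is $i$. Thus $L_0=D$ and $L_0\cup L_1=N[D]$. For $v\in L_i$ with $i\ge1$, put
\[ d^-(v)=|N(v)\cap L_{i-1}|,\qquad d^+(v)=|N(v)\cap L_{i+1}|. \]
Note that $d^-(v)\ge1$.

The lower bounds come from the standard graphs of large diameter (see \cite{EPPT}). Each of them is given by a sequence of positive integers: take disjoint sets of these sizes, and join any two vertices that lie in consecutive sets.

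For Theorem~\ref{th:main}, let $\delta\ge2$, $n\ge2\delta+4$ and $q=\lfloor\frac{n-2}{\delta+1}\rfloor$. Use the $3q$ sizes
\[ (1,\delta,1),\ \underbrace{(1,\delta-1,1),\ \ldots,\ (1,\delta-1,1)}_{q-2\text{ times}},\ (1,\delta,1), \]
add the remaining $n-2-q(\delta+1)$ vertices to the second set, and make every set a clique. This graph has order $n$, minimum degree $\delta$ and diameter $3q-1$. We have $q\ge\frac{n-2-\delta}{\delta+1}\ge\frac{n}{\delta+1}-\frac43$, so \eqref{eq:trivial} gives
\[ \rvc(G)\ge3q-2\ge\frac{3n}{\delta+1}-6,\qquad \trc(G)\ge6q-3\ge\frac{6n}{\delta+1}-11. \]
If $\delta\ge6$ and $n=q(\delta+1)+2$, then this graph and Theorem~\ref{th:main} place the maximum of $\rvc$ between $3q-2$ and $3q$. If $q\ge k+2$, then the graph has $\sigma_k=k\delta$, so the coefficient $3k$ in Theorem~\ref{th:sigma} is optimal as well.

For Theorem~\ref{th:trianglefree}, put $a=\lfloor\delta/2\rfloor$ and $b=\lceil\delta/2\rceil$. Repeat the sizes $a,a,b,b$ a total of $q$ times, raise the second and the next-to-last size to $\delta$, and leave every set independent. This graph is bipartite, and has minimum degree $\delta$, order $n=(2q+1)\delta$ and diameter $4q-1=\frac{2n}{\delta}-3$. By \eqref{eq:trivial}, it satisfies $\rvc(G)\ge\frac{2n}{\delta}-4$ and $\trc(G)\ge\frac{4n}{\delta}-7$.

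\section{Tapered Sets}
\label{sec:tapered}

The set $A$ in the next theorem takes care of vertices of small degree. It is needed only for Theorem~\ref{th:sigma}. For Theorem~\ref{th:main}, we will use $A=\emptyset$ and $u=\frac{\delta+1}{3}$.

\begin{theorem}\label{th:set}
Let $G$ be a connected graph of order $n$, and let $u>0$ be a real number. Assume that $A\subseteq V(G)$, and that every vertex $v\notin N[A]$ satisfies $d(v)+1\ge3u$. Then $G$ has a connected set $D$ with the following properties:
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{part:size} $|D|\le\frac nu-2+4|A|$.
\item\label{part:depth} $L_3=\emptyset$.
\item\label{part:up} Every $x\in L_1$ satisfies $d^+(x)<u$.
\item\label{part:down} Every $y\in L_2$ satisfies $d^-(y)>u$.
\end{enumerate}
\end{theorem}

For $A=\emptyset$, a set with \ref{part:size} and \ref{part:depth} is constructed in \cite{CDRV} by repeatedly adding three vertices that dominate $\delta+1$ new ones. Below we accept every extension that achieves this rate. Growing a connected set under the control of a linear objective is also familiar from the work of Kleitman and West \cite{KW} on spanning trees with many leaves.

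\begin{proof}
For a connected set $D$, define
\[ \Phi(D)=|N[D]|-u|D|+4u|A\cap D|. \]
Choose a connected set $D$ that maximizes $\Phi$, and among these sets choose one of the largest size. Call a nonempty set $X\subseteq V(G)\setminus D$ an \emph{extension} if $D\cup X$ is connected. Every extension has $\Phi(D\cup X)<\Phi(D)$, that is,
\begin{equation}\label{eq:ext}
\bigl|N[X]\setminus N[D]\bigr|+4u|A\cap X|<u|X|.
\end{equation}
For $i\ge1$, every vertex $v\in L_i$ belongs to an extension of size $i$: take a shortest path from $v$ to $D$ and omit its last vertex.

\ref{part:size} If $A=\emptyset$, then every vertex $v$ has $\Phi(\{v\})=d(v)+1-u\ge2u$. Otherwise, any $v\in A$ has $\Phi(\{v\})\ge3u$. In both cases
\[ 2u\le\Phi(D)\le n-u|D|+4u|A|, \]
and \ref{part:size} follows.

Before turning to the other parts, we show that
\begin{equation}\label{eq:degree}
d(v)+1\ge3u\qquad\text{for every }v\in L_2\cup L_3.
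\end{equation}
By \eqref{eq:ext}, an extension of size at most $4$ is disjoint from $A$. Hence $A$ has no vertex in $L_1\cup\dots\cup L_4$. A vertex $v\in L_2\cup L_3$ and all of its neighbors lie in these four layers. Therefore $v\notin N[A]$, which gives \eqref{eq:degree}.

\ref{part:depth} Assume that $z\in L_3$, and let $X$ be an extension of size $3$ containing $z$. Neither $z$ nor its neighbors belong to $N[D]$. By \eqref{eq:degree}, the left side of \eqref{eq:ext} is at least $3u$, a contradiction.

\ref{part:up} Apply \eqref{eq:ext} to $X=\{x\}$, for which $|N[X]\setminus N[D]|=d^+(x)$.

\ref{part:down} Let $X$ be an extension of size $2$ containing $y$. Among $y$ and its neighbors, exactly $d^-(y)$ vertices belong to $N[D]$. Thus \eqref{eq:ext} gives $d(y)+1-d^-(y)<2u$, and \eqref{eq:degree} yields $d^-(y)>u$.
\end{proof}

Only the following consequence of \ref{part:depth}--\ref{part:down} is needed for the colorings.

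\begin{definition}\label{def:tapered}
Let $h\ge2$ be an integer. A connected set $D$ is \emph{$h$-tapered} if $L_{h+1}=\emptyset$, and for every $i\ge1$ and every edge $xy$ with $x\in L_i$ and $y\in L_{i+1}$, we have
\begin{equation}\label{eq:taper}
d^+(x)<d^-(y).
\end{equation}
\end{definition}

In particular, the set provided by Theorem~\ref{th:set} is $2$-tapered.

\section{Colorings}
\label{sec:color}

In this section $G$ is a connected graph and $D$ is an $h$-tapered set in $G$. First we split every layer into two classes, so that both classes can be reached from each vertex of the next layer. The second half of the proof is the known fact that a hypergraph is $2$-colorable if any $m\ge1$ of its edges cover more than $m$ vertices (Lov\'asz \cite{Lovasz}). We include the short argument.

\begin{lemma}\label{lm:types}
There is a function $\tau:V(G)\setminus D\to\{0,1\}$ such that for every $i\ge1$, every $y\in L_{i+1}$ and every $t\in\{0,1\}$, the vertex $y$ has a neighbor $x\in L_i$ with $\tau(x)=t$.
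\end{lemma}

\begin{proof}
Fix $i\ge1$. We define $\tau$ on $L_i$, independently of the other layers. For a nonempty $Y\subseteq L_{i+1}$, let $\Gamma(Y)$ be the set of vertices of $L_i$ with a neighbor in $Y$, and let $E(Y)$ be the set of edges $xy$ with $x\in L_i$ and $y\in Y$. As $E(Y)\ne\emptyset$, \eqref{eq:taper} gives
\begin{equation}\label{eq:surplus}
|Y|=\sum_{xy\in E(Y)}\frac1{d^-(y)}<\sum_{xy\in E(Y)}\frac1{d^+(x)}\le|\Gamma(Y)|.
\end{equation}
By Hall's theorem there is an injection $m:L_{i+1}\to L_i$ such that $m(y)$ is adjacent to $y$ for every $y$. Put $\tau=0$ on the vertices of $L_i$ outside the image of $m$.

We treat the remaining vertices one at a time. Let $Y$ be the set of those $y\in L_{i+1}$ for which $\tau(m(y))$ is still undefined. If $Y\ne\emptyset$, then by \eqref{eq:surplus} some $y\in Y$ has a neighbor $x\in L_i\setminus m(Y)$. The value $\tau(x)$ is already defined, and we put $\tau(m(y))=1-\tau(x)$. Now $y$ has neighbors of both values in $L_i$, and $y$ is the only vertex that leaves $Y$. Repeat this step until $Y$ is empty.
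\end{proof}

We call $\tau(x)$ the \emph{type} of $x$.

\begin{theorem}\label{th:color}
If a connected graph $G$ has an $h$-tapered set $D$, then
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{part:rvc} $\rvc(G)\le|D|+2h-2$;
\item\label{part:trc} $\trc(G)\le2|D|+4h-2$, provided that $G$ has minimum degree at least $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a spanning tree $T$ of the subgraph induced by $D$, and types as in Lemma~\ref{lm:types}. For every $x\in L_1$, fix an edge $e_x$ from $x$ to $D$.

For $w\in L_i$, a \emph{descent} from $w$ is a path $w=w_i,w_{i-1},\ldots,w_0$ with $w_j\in L_j$ for every $j$, whose last edge is $e_{w_1}$ if $i\ge1$. For $i\ge2$, the descent has \emph{type} $t$ if $w_1,\ldots,w_{i-1}$ all have type $t$. The only descent from $w\in L_1$ is assigned type $\tau(w)$, and the one-vertex descent from $w\in D$ is assigned both types. By Lemma~\ref{lm:types}, every vertex outside $L_1$ has descents of both types.

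Given a path from $w$ to $D$ and a path from $w'$ to $D$, we \emph{link} them by inserting the path of $T$ between their ends in $D$. The result is a walk from $w$ to $w'$. In both parts it suffices to find a walk without a repeated color, since deleting closed subwalks turns it into a path with the same property.

\ref{part:rvc} Give every vertex of $D$ a private color. For $1\le i\le h-1$, give the color $a_{i,t}$ to the vertices of type $t$ in $L_i$. The vertices of $L_h$ get any of these colors. This uses at most $|D|+2h-2$ colors.

Let $w\ne w'$. Choose a descent from $w$, which is of type $0$ if $w\notin L_1$, and a descent from $w'$, which is of type $1$ if $w'\notin L_1$. Link them. The internal vertices of the first descent have distinct colors of the form $a_{j,0}$, and those of the second have distinct colors of the form $a_{j,1}$. (A descent from $L_1$ has no internal vertex.) The other internal vertices of the walk are distinct vertices of $D$. Hence no color repeats.

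\ref{part:trc} Let $W$ be the set of those vertices of $L_1$ that have no neighbor in $L_2$ and exactly one neighbor in $D$. By the degree assumption, every vertex of $W$ has a neighbor in $L_1$. The types on $W$ play no role in the conclusion of Lemma~\ref{lm:types}, so we are free to change them. Choose them to maximize the number of edges inside $L_1$ whose ends have different types. Then every $x\in W$ has a neighbor of the other type in $L_1$, as otherwise changing $\tau(x)$ would increase this number.

Color $G$ as follows.
\begin{enumerate}[label={\upshape (\Alph*)}]
\item Every vertex and every edge of $T$ gets a private color.
\item For $1\le i\le h-1$, the vertices of type $t$ in $L_i$ get the color $a_{i,t}$.
\item For $x\in L_1$, the edge $e_x$ gets the color $b_{1,\tau(x)}$.
\item For $2\le i\le h$, every edge $xy$ with $x\in L_{i-1}$ and $y\in L_i$ gets the color $b_{i,\tau(x)}$.
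\item All other vertices and edges get the color $*$.
\end{enumerate}
The number of colors is at most $(2|D|-1)+(2h-2)+2h+1=2|D|+4h-2$.

The edges and internal vertices of a descent of type $t$ have distinct colors, all of the form $a_{j,t}$ or $b_{j,t}$. So if $w$ and $w'$ have descents of different types, then linking these descents gives the required walk. The only pairs left are those with $w,w'\in L_1$ and $\tau(w)=\tau(w')$. By symmetry, assume that this common type is $0$. From $w$ we use the edge $e_w$, which has color $b_{1,0}$. For the path from $w'$ there are three cases.

\smallskip
\noindent\underline{Case 1.} $w'$ has a neighbor $y\in L_2$. Step to $y$, and follow a descent of type $1$ from $y$. The colors on this path are $b_{2,0}$, the color of $y$, and $b_{2,1},a_{1,1},b_{1,1}$. The color of $y$ is one of $a_{2,0}$, $a_{2,1}$ and $*$.

\noindent\underline{Case 2.} $w'$ has at least two neighbors in $D$. Use an edge from $w'$ to $D$ other than $e_{w'}$. Its color is $*$.

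\noindent\underline{Case 3.} $w'\in W$. Step to a neighbor $x\in L_1$ of type $1$, and use the edge $e_x$. The colors on this path are $*,a_{1,1},b_{1,1}$.
\smallskip

In each case the listed colors are distinct, differ from $b_{1,0}$, and do not occur on $T$. Linking this path with $e_w$ finishes the proof.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:main}.}
Apply Theorem~\ref{th:set} with $u=\frac{\delta+1}{3}$ and $A=\emptyset$. We obtain a $2$-tapered set $D$ with $|D|\le\frac{3n}{\delta+1}-2$. By Theorem~\ref{th:color},
\[ \rvc(G)\le|D|+2\le\frac{3n}{\delta+1}\qquad\text{and}\qquad\trc(G)\le2|D|+6\le\frac{6n}{\delta+1}+2, \]
as claimed.
\hfill$\qed$

\vskip 12pt

\noindent\textit{Proof of Theorem~\ref{th:sigma}.}
Let $S$ be the set of vertices of degree less than $\sigma_k/k$, and let $A$ be a maximal independent subset of $S$. The definition of $\sigma_k$ gives $|A|\le k-1$, and the maximality of $A$ gives $S\subseteq N[A]$. Hence Theorem~\ref{th:set} applies with $u=\frac{\sigma_k+k}{3k}$. It provides a $2$-tapered set $D$ with
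\[ |D|\le\frac{3kn}{\sigma_k+k}-2+4(k-1), \]
and $\rvc(G)\le|D|+2$ by Theorem~\ref{th:color}\ref{part:rvc}.
\hfill$\qed$

\section{Triangle-Free Graphs}
\label{sec:trianglefree}

In a triangle-free graph adjacent vertices have disjoint neighborhoods. This allows us to demand $\delta/2$ newly dominated vertices for each vertex of an extension, at the price of one more layer.

\begin{lemma}\label{lm:trianglefree}
A connected triangle-free graph of order $n$ and minimum degree at least $\delta\ge2$ has a $3$-tapered set $D$ with $|D|\le\frac{2n}{\delta}-2$.
\end{lemma}

\begin{proof}
Among the connected sets that maximize $|N[D]|-\frac{\delta}{2}|D|$, let $D$ be one of the largest size. The two ends of an edge dominate at least $2\delta$ vertices, so the maximum is at least $\delta$. Therefore $n-\frac\delta2|D|\ge\delta$, which is the claimed bound on $|D|$. As in the proof of Theorem~\ref{th:set}, every extension $X$ of $D$ satisfies
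\begin{equation}\label{eq:ext2}
\bigl|N[X]\setminus N[D]\bigr|<\frac{\delta}{2}|X|.
\end{equation}

Assume that some $z\in L_3$ has a neighbor $z'\in L_3\cup L_4$. Adding $z'$ to an extension of size $3$ that contains $z$ gives an extension of size $4$. The sets $N(z)$ and $N(z')$ are disjoint from each other and from $N[D]$, and together they have at least $2\delta$ vertices. This contradicts \eqref{eq:ext2}. Hence $L_4=\emptyset$, and
\begin{equation}\label{eq:third}
d^-(z)=d(z)\ge\delta\qquad\text{for every }z\in L_3.
\end{equation}

Next, let $xy$ be an edge with $x\in L_1$ and $y\in L_2$. As $N(x)\cap N(y)=\emptyset$, inequality \eqref{eq:ext2} for $X=\{x,y\}$ gives
\begin{equation}\label{eq:pair}
d^+(x)+d(y)-d^-(y)<\delta.
\end{equation}
Since $d(y)\ge\delta$, we get $d^+(x)<d^-(y)$. This is \eqref{eq:taper} for $i=1$.

Every $y\in L_2$ lies on such an edge, so \eqref{eq:pair} also gives $d^+(y)\le d(y)-d^-(y)<\delta$. Together with \eqref{eq:third}, this is \eqref{eq:taper} for $i=2$.
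\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:trianglefree}.}
Apply Theorem~\ref{th:color} with $h=3$ to the set $D$ of Lemma~\ref{lm:trianglefree}. We obtain $\rvc(G)\le|D|+4\le\frac{2n}{\delta}+2$ and $\trc(G)\le2|D|+10\le\frac{4n}{\delta}+6$.
\hfill$\qed$

\vskip 12pt

All of these colorings can be found in polynomial time. The proofs compare $D$ only with a starting vertex or edge, and with its extensions by at most four vertices. So it is enough to begin with that vertex or edge, and to add such extensions as long as the objective does not decrease. The types then come from one bipartite matching for each layer, followed by changes of single types on $W$.

\end{document}
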